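\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\symVF}{\mathsf{symVF}}
\newcommand{\symVBP}{\mathsf{symVBP}}
\newcommand{\symVP}{\mathsf{symVP}}
\newcommand{\symVAC}{\mathsf{symVAC}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\flt}{flt}
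\DeclareMathOperator{\form}{form}
\DeclareMathOperator{\skw}{skew}

\title{Near-Optimal Separations in Symmetric Algebraic Complexity\\ via Energy Barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dwivedi, Pago, and Seppelt (2026) separated symmetric algebraic formulas, skew circuits, and circuits of polynomial orbit size:
\[ \symVF \subsetneq \symVBP \subsetneq \symVP. \]
Their proof shows that both gaps are super-polynomial. We determine how large the gaps are.

The second gap is almost exponential. The homomorphism polynomial of the complete binary tree of height $n$ has symmetric circuits of size $O(n^3)$, yet all its symmetric skew circuits and formulas have orbit size at least $2^{n/(\log n)^{2+o(1)}}$. The exponent is optimal up to a polylogarithmic factor. For polynomials of degree $d \le 2^{n^{1-\varepsilon}}$, the largest possible gap is $n^{\Theta(\log d)}$. The first gap is quasi-polynomial, and for the $n$-vertex path it equals $n^{(1+o(1))\log n}$. These bounds also yield, up to a constant factor in the exponent, the symmetric formula complexity of all patterns of bounded pathwidth, and the symmetric skew complexity of all patterns of bounded treewidth and pathwidth at most $n^{1-\varepsilon}$.

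The main ingredient is an acyclic system of parity constraints with two solutions, such that passing from one to the other by single bit flips violates almost linearly many constraints at some moment.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic task of algebraic complexity theory is to compare the ways in which a polynomial can be computed. A formula uses each intermediate result once. A skew circuit may reuse results, but multiplies them only by inputs. A general circuit is subject to neither restriction. These models give rise to the classes $\mathsf{VF} \subseteq \mathsf{VBP} \subseteq \mathsf{VP}$ of Valiant's theory \cite{Val79}, and separating them is a long-standing problem.

More can be said about circuits that respect the symmetries of the polynomial they compute. Let $\Sym_n \times \Sym_n$ permute the rows and columns of an $n \times n$ matrix of variables $x_{ij}$. A polynomial is \emph{matrix-symmetric} if it is invariant under this action, and a circuit is \emph{symmetric} if the action extends to its gates. The cost of a symmetric circuit is its \emph{orbit size}, the size of a largest orbit of gates. This is at most the number of gates. Dawar and Wilsenach \cite{DW20} proved that the permanent requires exponential orbit size. Dwivedi, Pago, and Seppelt \cite{DPS26b} introduced the following classes.

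\begin{definition}
A family $(p_n)$ of matrix-symmetric polynomials belongs to $\symVF$, $\symVBP$, or $\symVP$ if it has symmetric formulas, skew circuits, or circuits, respectively, of polynomial orbit size. No bound is imposed on the degree. We write $\form(p)$ and $\skw(p)$ for the least orbit size of a symmetric formula and of a symmetric skew circuit for $p$.
\end{definition}

The main theorem of \cite{DPS26b} is that $\symVF \subsetneq \symVBP \subsetneq \symVP$. Its witnesses are \emph{homomorphism polynomials}. For a bipartite multigraph $F$ with fixed left and right sides, called the \emph{pattern}, put
\[
 \hom_{F,n} = \sum_{\phi \colon V(F) \to [n]} \ \prod_{\substack{ab \in E(F)\\ a \text{ left},\ b \text{ right}}} x_{\phi(a)\phi(b)} .
\]
Paths separate the first two classes and complete binary trees the last two. The lower bounds obtained there have the form $n^{\omega(1)}$.

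The strongest subsequent results we know of are due to Dawar, Dwivedi, Pago, and Seppelt \cite{DDPS26}. They refine the chain to
\[
 \symVF \subsetneq \symVBP \subsetneq \symVAC^1 \subsetneq \symVAC^2 \subsetneq \dots \subsetneq \symVP,
\]
where $\symVAC^k$ corresponds to polynomial orbit size and depth $O(\log^k n)$. They also extend the method beyond polynomial orbit size and prove a constant-depth hierarchy with gaps $n^{\Omega(\log n)}$. The upper part of their chain rests on the Weisfeiler--Leman lower bounds of Grohe, Lichter, and Neuen \cite{GLN25}. To our knowledge, those constructions withstand only $n^{\delta}$ pebbles for a small fixed $\delta > 0$, which limits that route to gaps of the form $2^{n^{\delta}}$.

Our main result gives essentially the true size of both gaps in the theorem of \cite{DPS26b}. Let $P_n$ be the path on $n$ vertices, and let $B_h$ be the complete binary tree of height $h$, with $2^h$ leaves and with its root on the left side.

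\begin{mainthm}[Near-optimal separations]\label{thm:main}
Over every field of characteristic zero, the following hold.
\begin{enumerate}
\item The polynomial $\hom_{P_n,n}$ has a symmetric skew circuit of size $O(n^3)$, and
\[ \form(\hom_{P_n,n}) = n^{(1+o(1))\log n}. \]
\item The polynomial $\hom_{B_n,n}$ has a symmetric circuit of size $O(n^3)$, and
\[ \skw(\hom_{B_n,n}),\ \form(\hom_{B_n,n}) \ \ge\ 2^{\Omega(n/(\log^2 n \, \log\log n))}. \]
\end{enumerate}
\end{mainthm}

Neither separation leaves much room for improvement. The inclusion $\symVBP \subseteq \symVAC^1$ from \cite{DDPS26} implies that every family in $\symVBP$ has formulas of orbit size $n^{O(\log n)}$. For the second separation, no orbit is larger than $(n!)^2 = 2^{O(n \log n)}$. Thus a polynomial with small symmetric circuits can be almost as hard for skew circuits as any matrix-symmetric polynomial.

The polynomial $\hom_{B_n,n}$ has exponential degree, but the lower bound is not a degree argument. Paths of exponential length have skew circuits of polynomial orbit size. Moreover, our bound applies to every polynomial that distinguishes two particular $0/1$-matrices, multilinear polynomials included. The degree does limit how large a gap can occur, and we determine this limit.

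\begin{mainthm}[The gap at a given degree]\label{thm:degree}
Fix $\varepsilon > 0$. For $1 \le h \le n^{1-\varepsilon}$, both $\skw(\hom_{B_h,n})$ and $\form(\hom_{B_h,n})$ are $n^{\Theta(h)}$.

Moreover, let $4 \le d(n) \le 2^{n^{1-\varepsilon}}$. Every family in $\symVP$ of degree at most $d$ has symmetric skew circuits and formulas of orbit size $n^{O(\log d)}$, and some such family requires $n^{\Omega(\log d)}$ in both models.
\end{mainthm}

In particular, the gap between $\symVBP$ and $\symVP$ at polynomial degree is $n^{\Theta(\log n)}$.

It was shown in \cite{DPS26b} that $(\hom_{F_n,n})$ lies in $\symVBP$ exactly when the pathwidth $\pw(F_n)$ is bounded, and in $\symVF$ exactly when the treedepth $\td(F_n)$ is bounded. For the families in the next larger class, we make these criteria quantitative. The patterns may be arbitrarily large compared to $n$.

\begin{mainthm}[Tight bounds for patterns]\label{thm:patterns}
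Fix $\varepsilon > 0$, and let $(F_n)$ be patterns with at least one edge.
\begin{enumerate}
\item If $\tw(F_n) = O(1)$ and $\pw(F_n) \le n^{1-\varepsilon}$, then $\skw(\hom_{F_n,n}) = n^{\Theta(\pw(F_n))}$.
\item If $\pw(F_n) = O(1)$, then $\form(\hom_{F_n,n}) = n^{\Theta(\min\{\td(F_n),\, \log n\})}$.
\end{enumerate}
\end{mainthm}

Related bounds were proved by Komarath, Pandey, and Rahul \cite{KPR23} for monotone computation with a fixed pattern, and by He and Rossman \cite{HR23} for symmetric Boolean formulas that multiply permutations. Quasi-polynomial lower bounds are also within the scope of \cite{DDPS26}, so for paths our contribution is the leading constant and a direct proof. The main novelty concerns trees whose height is almost linear in $n$. Such trees are exponentially larger than the graphs they are counted in. Patterns of this size also occur in work of Lichter and Vinall-Smeeth \cite{LV26}, who bound the order of a distinguishing pattern of fixed treewidth. Here the treewidth is unrestricted and the obstacle is pathwidth.

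\section{Preliminaries}

We fix a field $\K$ of characteristic zero. Logarithms are binary. Constants in asymptotic notation may depend on $\varepsilon$ and on the family under consideration.

\paragraph{Circuits and formulas.}
A circuit is a directed acyclic graph, possibly with parallel wires, and with a unique output gate. Its \emph{input gates} carry pairwise distinct variables or constants. Its \emph{internal gates} are sums or products of arbitrary fan-in. We write $p_g$ for the polynomial at gate $g$, and call the gates that feed $g$ its \emph{children}.

In a \emph{formula}, every internal gate is a child of at most one gate. Our lower bounds permit parallel wires in formulas. A product gate is \emph{skew} if at most one of its incoming wires starts at an internal gate. Following \cite{LMS16}, the \emph{non-skew depth} of a circuit is the largest number of non-skew product gates on a directed path. It is at most the depth, and skew circuits are those of non-skew depth $0$.

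\paragraph{Symmetry and orbit size.}
A circuit is \emph{symmetric} if each element of $\Gamma = \Sym_n \times \Sym_n$, acting on the input gates, extends to an automorphism of the circuit. It is \emph{rigid} if this extension is unique. As in \cite{DPS26b}, where it is shown that rigidity can always be arranged, symmetric circuits are taken to be rigid. Then $\Gamma$ acts on the gates, and $p_{\gamma g} = \gamma p_g$. The \emph{orbit size} is the size of a largest orbit of this action. The variables form one orbit, so every non-constant polynomial requires orbit size at least $n^2$.

\section{Main contributions}

Our lower bounds are proved directly on circuits. They do not use the characterisations of the symmetric classes by homomorphism polynomials.

\subsection{Symmetric computation and energy barriers}

Let $H$ be a directed acyclic graph with a root. Put a bit on each edge, and ask every other node to copy the parity of its incoming bits to all its outgoing edges. The \emph{energy} of an assignment is the number of nodes that fail to do so. If the root has one outgoing edge, exactly two assignments have energy zero. The \emph{barrier} of $H$ is the least energy that suffices to get from one to the other by flipping one bit at a time.

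In Section~\ref{sec:cfi}, we attach to $H$ two matrices in the style of Cai, F\"urer, and Immerman \cite{CFI92}. They are distinguished by the tree obtained from unfolding $H$. On the other hand, a symmetric skew circuit or formula of orbit size below $\binom{n}{k}$ that distinguishes them yields a sequence of flips of energy at most $2k$.

It remains to find small graphs with large barriers. Taking $H$ to be a binary tree only covers heights $h = O(\log n)$. Graphs that are hard to pebble are natural candidates, but pebbling bounds do not carry over to parity constraints, since contributions along different paths may cancel (compare \cite{BN23}). In Section~\ref{sec:barrier}, we combine the doubling recursion of Paul, Tarjan, and Celoni \cite{PTC77} with expanders that prevent such cancellations. The induction hypothesis is strengthened so that it allows many bits to change at once. The resulting graphs have barrier $b$, depth $O(b)$, and $b (\log b)^{2+o(1)}$ nodes.

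\subsection{Lower bounds for trees and paths}

All our lower bounds follow from the next two theorems.

\begin{theorem}\label{thm:trees}
There is a constant $0 < c \le 1$ such that the following holds for all sufficiently large $n$ and all $h \ge 1$. Put $\kappa = \min\{h,\ n/(\log n \log\log n)^2\}$. There are $G_0, G_1 \in \{0,1\}^{n \times n}$ such that
\begin{enumerate}
\item $\hom_{F,n}(G_0) \ne \hom_{F,n}(G_1)$ for every pattern $F$ that has $B_h$ as a minor, and
\item every symmetric circuit of non-skew depth at most $\Delta$ that takes different values on $G_0$ and $G_1$ has orbit size at least
\[ \binom{n}{\lfloor c\kappa/(\Delta+1) \rfloor}. \]
For symmetric formulas of any depth, this bound holds with $\Delta = 0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:paths}
Let $\ell \ge 2$ and $n \ge 4(\ell+1)$. If the pattern $F$ contains a path with $\ell$ edges, then $\form(\hom_{F,n}) \ge \binom{n}{\lceil \log \ell \rceil}$.
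\end{theorem}

Theorem~\ref{thm:trees} also gives lower bounds for circuits of small depth.

\begin{corollary}\label{cor:depth}
Fix $\varepsilon > 0$. For $1 \le h \le n^{1-\varepsilon}$, the polynomial $\hom_{B_h,n}$ has symmetric circuits of size $O(hn^2)$ and depth $O(h)$, while depth $\Delta \ge 1$ requires orbit size $n^{\Omega(h/\Delta)}$. For $\hom_{B_n,n}$, polylogarithmic depth requires orbit size $2^{n/(\log n)^{O(1)}}$.
\end{corollary}

The choice $h = \lceil \log^{k+1} n \rceil$ separates depth $O(\log^k n)$ from depth $O(\log^{k+1} n)$, as in \cite{DDPS26}, with trees as witnesses. More generally, at polynomial orbit size, every increase of the depth by an unbounded factor adds power, up to depth $n^{1-\varepsilon}$.

\section{Outlook}

Table~\ref{tab:overview} summarises the gaps between the symmetric classes. Two questions remain.

\paragraph{Fully exponential gaps.}
We do not prove a lower bound of $2^{\Omega(n)}$. Is there a family in $\symVP$ whose symmetric skew circuits require this orbit size? One logarithmic factor is lost in our construction because every node is read again at every level of the recursion.

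\paragraph{Positive characteristic.}
Lemma~\ref{lem:minor} uses that a sum of positive rationals is non-zero. It would be interesting to know the size of the gaps over fields of positive characteristic.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
Families & Computed by & Lower bound & Upper bound \\
\midrule
$\symVBP$ & formulas & $n^{(1-o(1))\log n}$ & $n^{O(\log n)}$ \\
$\symVP$, degree $d \le 2^{n^{1-\varepsilon}}$ & skew circuits, formulas & $n^{\Omega(\log d)}$ & $n^{O(\log d)}$ \\
$\symVP$ & skew circuits, formulas & $2^{n/(\log n)^{2+o(1)}}$ & $2^{O(n \log n)}$ \\
\bottomrule
\end{tabular}
\caption{Orbit size in the weaker model. The lower bounds hold for some family and are proved here. The upper bounds hold for all families and follow from earlier work.}
\label{tab:overview}
\end{table}

\section{Extended preliminaries}

We collect the results that are used without proof. The first one underlies the support theorems for symmetric circuits in \cite{DW20,DPS26a}.

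\begin{fact}[{\cite[Theorem~5.2B]{DM96}}]\label{fact:dm}
Let $n > 8$ and $1 \le k \le n/4$. Every subgroup of $\Sym_n$ of index less than $\binom{n}{k}$ contains $\Alt([n] \setminus S)$ for some set $S$ with $|S| < k$.
\end{fact}

The next two facts are needed only for upper bounds.

\begin{fact}[{\cite[Sections~6.2.1 and~6.3]{DPS26b}}]\label{fact:upper}
Let $t \ge 1$, and let $p$ be a linear combination of polynomials $\hom_{F,n}$. If all the patterns have treedepth at most $t$, then $\form(p) \le (2n)^{t+1}$. If they all have pathwidth at most $t$, then $\skw(p) \le (2n)^{t+1}$.
\end{fact}

\begin{fact}\label{fact:char}
\begin{enumerate}
\item The members of a family in $\symVP$ are linear combinations of homomorphism polynomials for patterns of treewidth $O(1)$ \cite{DPS26a,DPS26b}.
\item The members of a family in $\symVBP$ are linear combinations of homomorphism polynomials for patterns with tree decompositions of width $O(1)$ and depth $O(\log n)$ \cite{DDPS26}. Such patterns have treedepth $O(\log n)$.
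\end{enumerate}
\end{fact}

For treewidth, pathwidth, and treedepth we refer to \cite{NO12}. We use that $\pw(F) < \td(F)$, that $\td(F) = O((\tw(F)+1)\log |V(F)|)$ if $|V(F)| \ge 2$, that $\td(P_n) = \lceil \log(n+1) \rceil$, and that $\td(B_h) = h+1$. The last fact is needed only for Theorem~\ref{thm:patterns}.

\begin{fact}[\cite{GJNW23,HJM24}]\label{fact:minors}
There is a constant $\tau$ such that, for every graph $F$ and every integer $t \ge 1$,
\begin{enumerate}
\item if $\pw(F) \ge \tau(\tw(F)+1)t$, then $B_t$ is a minor of $F$, and
\item if $\td(F) \ge \tau(\pw(F)+1)t$, then $F$ contains a path on $2^t$ vertices.
\end{enumerate}
\end{fact}

\section{Symmetric circuits on CFI matrices}\label{sec:cfi}

\subsection{Base graphs and their matrices}

We identify sets of edges with vectors over $\F_2$, so that $+$ denotes symmetric difference.

\begin{definition}
A \emph{base graph} is a directed acyclic graph $H = (V,E)$ without parallel edges in which all out-degrees are at most $2$. It has a \emph{root} $r$ with no incoming edge and exactly one outgoing edge $e_0$.

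A node $v \ne r$ is \emph{faulty} in $Z \subseteq E$ if some edge $e$ leaving $v$ satisfies $Z(e) \ne \sum_{f \text{ enters } v} Z(f)$. We write $\flt(Z)$ for the set of faulty nodes and call $|\flt(Z)|$ the \emph{energy} of $Z$.
\end{definition}

By induction along a topological order, a set of energy zero is determined by whether it contains $e_0$. Hence there are exactly two such sets, namely $\emptyset$ and a set $Z^*$ containing $e_0$.

A \emph{walk to $Z$} is a sequence of edge sets from $\emptyset$ to $Z$ in which consecutive sets differ in at most one edge. Its energy is the largest energy of its members. The \emph{barrier} of $H$ is the least energy of a walk to $Z^*$. The \emph{unfolding} of $H$ is the tree of all directed paths starting at $r$, in which each path is adjacent to its extensions by one edge.

Let $A = \F_2^2$. We assign a label $\lambda(v,e) \in A$ to each node $v$ and each edge $e$ incident with it. Put $\lambda(r,e_0) = 0$. At a node $v \ne r$, label the outgoing edges with distinct standard basis vectors, and label each incoming edge with the sum of the outgoing labels. Then $v$ is faulty in $Z$ if and only if
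\[ \partial_v Z := \sum_{e \in Z,\ e \ni v} \lambda(v,e) \ne 0 . \]
In particular,
\begin{equation}\label{eq:faults}
 \flt(Z+Z') \subseteq \flt(Z) \cup \flt(Z').
\end{equation}

Let $n \ge 4|V|$, and regard $V \times A$ as a subset of $[n]$. We call $\{v\} \times A$ the \emph{fibre} of $v$. For $y \in \{\pm 1\}^E$, define a symmetric matrix $X(y) \in \{0,1\}^{n \times n}$ by
\[
 X(y)_{(u,a),(v,b)} =
 \begin{cases}
  1 \text{ if } a = b, \text{ and } 0 \text{ otherwise}, & \text{if } u = v,\\[2pt]
  \frac12\bigl(1 + y_e (-1)^{\lambda(u,e)\cdot a + \lambda(v,e) \cdot b}\bigr), & \text{if an edge $e$ joins $u$ and $v$},\\[2pt]
  1, & \text{otherwise}.
 \end{cases}
\]
All rows and columns outside $V \times A$ are zero. This is a variant of the construction in \cite{CFI92}. The identity blocks serve to contract edges of the pattern, as in \cite{Sep24,DPS26b}. Let $G_0$ be the matrix $X(y)$ with all $y_e = 1$, and let $G_1$ be the matrix with $y_{e_0} = -1$ and all other $y_e = 1$.

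For a polynomial $p$, the function $y \mapsto p(X(y))$ has a unique expansion $\sum_{Z \subseteq E} c_Z\, y^Z$, where $y^Z = \prod_{e \in Z} y_e$. Call $Z$ a \emph{term} of $p$ if $c_Z \ne 0$. A term of a sum is a term of some summand. Since $y^Z y^{Z'} = y^{Z+Z'}$, a term of a product is a sum of terms of the factors, one from each.

For $v \in V$ and $a \in A$, let $\gamma_{v,a} \in \Gamma$ translate the fibre of $v$ by $a$, both in the rows and in the columns. These elements commute, and both components of $\gamma_{v,a}$ are even permutations.

\begin{lemma}\label{lem:invariant}
If $p$ is fixed by $\gamma_{v,a}$ for all $a \in A$, then $v$ is not faulty in any term of $p$. If $p$ is matrix-symmetric, then $p(G_0) \ne p(G_1)$ if and only if $Z^*$ is a term of $p$.
\end{lemma}

\begin{proof}
Permuting the rows and columns of $X(y)$ by $\gamma_{v,a}$ has the same effect as multiplying $y_e$ by $(-1)^{\lambda(v,e)\cdot a}$ for each edge $e$ at $v$. This multiplies $y^Z$ by $(-1)^{a \cdot \partial_v Z}$. Invariance for all $a$ therefore forces $\partial_v Z = 0$ for every term $Z$. If $p$ is matrix-symmetric, it follows that $p(X(y)) = c_\emptyset + c_{Z^*} y^{Z^*}$, and so $p(G_0) - p(G_1) = 2c_{Z^*}$.
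\end{proof}

The next lemma is a Fourier version of the positivity argument in Roberson's analysis of CFI graphs \cite{Rob22}.

\begin{lemma}\label{lem:minor}
If the unfolding of $H$ is a minor of the pattern $F$, then $\hom_{F,n}(G_0) \ne \hom_{F,n}(G_1)$.
\end{lemma}

\begin{proof}
An isolated vertex contributes a factor $n$, so we may assume that $F$ has none. Then only maps into $V \times A$ contribute. Write
\[
 X(y)_{(u,a),(v,b)} = \sum_{\alpha,\beta \in A} c^{uv}_{\alpha\beta}(y)\, (-1)^{\alpha \cdot a + \beta \cdot b}.
\]
If $u = v$, the non-zero coefficients are $c^{uu}_{\alpha\alpha} = \frac14$. If $e$ joins $u$ and $v$, there is a contribution $\frac12$ at $(0,0)$ and a contribution $\frac12 y_e$ at $(\lambda(u,e),\lambda(v,e))$. Otherwise, only $c^{uv}_{00} = 1$ is non-zero. In all cases, $c^{uv}_{00}$ has a positive constant term.

Let $\phi$ range over the maps $V(F) \to V$, and let $\mu$ range over the assignments of a label $\mu(s,f) \in A$ to each edge $f$ of $F$ and each end $s$ of $f$. Then
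\[
 \hom_{F,n}(X(y)) = \sum_{\phi,\mu}\ \prod_{f = st \in E(F)} c^{\phi(s)\phi(t)}_{\mu(s,f)\,\mu(t,f)}(y) \prod_{s \in V(F)} \sum_{a \in A} (-1)^{a \cdot \sum_{f \ni s} \mu(s,f)} .
\]
The last sum is $4$ if the labels at $s$ add up to zero, and it is $0$ otherwise. Hence all contributions to the coefficient of any $y^Z$ are non-negative rationals. By Lemma~\ref{lem:invariant}, it suffices to find one positive contribution with $e_0 \in Z$.

Fix disjoint connected branch sets $W_q \subseteq V(F)$ for the vertices $q$ of the unfolding. Let $\phi$ send $W_q$ to the last node of the path $q$, and define it arbitrarily elsewhere. We choose $\mu$ in three steps.

First, suppose that $q'$ extends $q$ by the edge $e = uv$. Select an edge of $F$ between $W_q$ and $W_{q'}$, and give its ends the labels $\lambda(u,e)$ and $\lambda(v,e)$, respectively. The labels placed in each $W_q$ now add up to zero, by the definition of $\lambda$.

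Second, fix a spanning tree of each $F[W_q]$. Each edge of this tree splits $W_q$ into two parts, in which the labels from the first step have the same sum. Put this sum on both ends of the edge.

Third, put $0$ on all remaining ends. The labels at every vertex of $F$ now add up to zero.

Take the summand $\frac12 y_e$ from each edge selected in the first step, and the constant term from every other edge. This gives a positive multiple of some $y^Z$. Exactly one edge of the unfolding corresponds to $e_0$, so $e_0 \in Z$.
\end{proof}

\subsection{From circuits to walks}

Fix a symmetric circuit. A \emph{term of a gate} $g$ is a term of $p_g$. Define
\[ T(g) = \{ v \in V : \gamma_{v,a}\, g \ne g \text{ for some } a \in A \}. \]
By Lemma~\ref{lem:invariant}, every term $Z$ of $g$ satisfies $\flt(Z) \subseteq T(g)$. For the input gate $x_{ij}$, the set $T(x_{ij})$ consists of the nodes whose fibres contain $i$ or $j$. The terms of an input gate have at most one edge. In a formula, an automorphism that fixes an internal gate also fixes its parent. Hence
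\begin{equation}\label{eq:monotone}
 T(g) \subseteq T(g') \qquad \text{whenever $g'$ is an internal child of $g$ in a formula.}
\end{equation}

The following is a form of the support theorem of \cite{AD17,DW20}. We count rows and columns together, so as not to lose a factor of two.

\begin{lemma}\label{lem:support}
Let $n > 8$ and $1 \le k \le n/4$. If the orbit size is less than $\binom{n}{k}$, then $|T(g)| < k$ for every gate $g$.
\end{lemma}

\begin{proof}
Let $\Sigma \le \Gamma$ be the stabiliser of $g$, and let $\Sigma_L = \{\pi : (\pi,1) \in \Sigma\}$. The index of $\Sigma_L$ in $\Sym_n$ is at most the size of the orbit of $g$. By Fact~\ref{fact:dm}, there is a set $S$ with $|S| < k$ and $\Alt([n] \setminus S) \le \Sigma_L$. Such sets are closed under intersection, because alternating groups on two sets with at least three common points generate the alternating group on the union. So there is a least such set $S_L$. Define $S_R$ in the same way for the columns.

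If $(\pi,\sigma) \in \Sigma$, then $\pi$ normalises $\Sigma_L$, and hence $\pi(S_L) = S_L$. Likewise $\sigma(S_R) = S_R$. It follows that
\[
 \binom{n}{k} > [\Gamma : \Sigma] \ge \binom{n}{|S_L|}\binom{n}{|S_R|} \ge \binom{n}{|S_L|+|S_R|}.
\]
As $|S_L| + |S_R| \le n/2$, we obtain $|S_L| + |S_R| < k$. If the fibre of $v$ avoids $S_L \cup S_R$, then every $\gamma_{v,a}$ lies in $\Sigma$, since both its components are even.
\end{proof}

Let $g$ be an internal gate. The elements $\gamma_{v,a}$ with $v \notin T(g)$ generate a group that fixes $g$, and so permutes the wires into $g$. Call the orbits of this group on the children of $g$ the \emph{blocks} of $g$. For a block $\mathcal{B}$, let $p_{\mathcal{B}}$ be the sum or product, according to the type of $g$, over all wires from $\mathcal{B}$ to $g$. Then $p_g$ is the sum or product of the $p_{\mathcal{B}}$. Blocks have two properties.
\begin{itemize}
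\item[(B1)] All gates $g'$ in a block have the same set $T(g')$, because the $\gamma_{v,a}$ commute.
\item[(B2)] Every term $Z$ of $p_{\mathcal{B}}$ satisfies $\flt(Z) \subseteq T(g)$, by Lemma~\ref{lem:invariant}.
\end{itemize}

\begin{lemma}\label{lem:walk}
Let $n > 8$ and $1 \le k \le n/4$. Suppose that a symmetric circuit of orbit size less than $\binom{n}{k}$ takes different values on $G_0$ and $G_1$. If it has non-skew depth at most $\Delta$, then the barrier of $H$ is at most $2(\Delta+1)k$. If it is a formula, then the barrier is at most $2k$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:invariant} and~\ref{lem:support}, the set $Z^*$ is a term of the output gate, and $|T(g)| < k$ for all gates $g$. We construct walks to the terms of all gates by induction. For a term of an input gate, we use the walk with a single step. For a term of a sum gate, we use the walk from a child that has this term.

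Let $Z$ be a term of a product gate $g$. Then $Z$ is a sum of terms of the $p_{\mathcal{B}}$, and each of these is a sum of terms of gates in $\mathcal{B}$. List the latter block by block, with the blocks in any order. This gives $Z = Z_1 + \dots + Z_m$, where $Z_i$ is a term of a child $g_i$. Put $Y_i = Z_1 + \dots + Z_{i-1}$. The completed blocks contribute faults only in $T(g)$, by (B2). The current block contributes faults only in $T(g_i)$, by (B1). So \eqref{eq:faults} gives
\begin{equation}\label{eq:partial}
 \flt(Y_i) \subseteq T(g) \cup T(g_i).
\end{equation}
Our walk to $Z$ has $m$ stages. Stage $i$ consists of the sets $Y_i + W$, where $W$ runs through the walk to $Z_i$. If $g_i$ is an input gate, all faults in stage $i$ lie in $T(g) \cup T(g_i)$, so this stage has energy at most $2k$.

\emph{Circuits.} Let $\Delta(g)$ be the non-skew depth of the subcircuit below and including $g$. We claim that the walks for $g$ have energy at most $2(\Delta(g)+1)k$. This is clear for input gates and sum gates. If $g$ is a skew product gate, its internal child, if there is one, has a single wire to $g$ and forms a block by itself. We list that block first. Then $Y_1 = \emptyset$, the first stage is a walk for that child, and all later stages belong to input gates. If $g$ is not skew, then $\Delta(g_i) < \Delta(g)$ for all $i$. By \eqref{eq:faults} and \eqref{eq:partial}, every stage then has energy at most $2k + 2\Delta(g)k$.

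\emph{Formulas.} We claim that every set $W$ on a walk for a gate $g$ satisfies $|\flt(W) \cup T(g)| \le 2k$. For an input gate this is clear. Steps that come from an input child $g'$ of $g$ have all their faults in $T(g) \cup T(g')$. For an internal child of a sum gate, the claim follows from \eqref{eq:monotone}. For an internal child $g_i$ of a product gate, \eqref{eq:faults}, \eqref{eq:monotone}, and \eqref{eq:partial} give
\[ \flt(Y_i + W) \cup T(g) \subseteq \flt(W) \cup T(g_i), \]
and the induction hypothesis applies.
\end{proof}

\section{Base graphs with large barriers}\label{sec:barrier}

This section proves the following.

\begin{proposition}\label{prop:barrier}
There is a constant $C \ge 1$ such that, for every $k \ge 0$, some base graph has barrier at least $2^k$, at most $C\, 2^k (k+2)^2 \log^2(k+2)$ nodes, and no directed path with more than $C\, 2^k$ edges.
\end{proposition}

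We first allow arbitrary out-degrees. A \emph{network} is a directed acyclic graph $N$ without parallel edges, together with a set $I(N)$ of \emph{inputs}, which have no incoming edges. A \emph{state} $z$ assigns a bit to every edge and every node. The bit of a non-input node must be the parity of the bits on its incoming edges. A node $v$ is \emph{faulty} if some edge leaving $v$ carries a bit different from $z(v)$, and the \emph{energy} is the number of faulty nodes. For a set $X$ of nodes, let $d_X(z,z')$ be the number of nodes in $X$ on which $z$ and $z'$ differ.

\subsection{Amplifying layers}

We use unique-neighbour expansion, as in expander codes \cite{SS96}. It is needed only for sets in a limited range of sizes.

\begin{lemma}\label{lem:layer}
Let $s \ge 1$, $m \ge 64s$, and $D \ge \max\{61,\ 7\log(3m/(64s))\}$ be integers. Let $X$ and $Y$ be disjoint sets with $|X| \le m$ and $|Y| = 2^{14}sD$. There is a set $L$ of edges from $X$ to $Y$, with $D$ edges leaving each node of $X$, that has the following property.

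Consider any network in which $L$ is the set of all edges entering $Y$, and no node of $Y$ is an input. If $z$ and $z'$ are states of energy less than $2s$, then
\[ 10s \le d_X(z,z') \le 60s \quad\Longrightarrow\quad d_Y(z,z') > 60s. \]
\end{lemma}

\begin{proof}
Split $Y$ into $D$ groups of size $2^{14}s$. Let each node of $X$ choose one neighbour in each group, uniformly and independently. Fix $U \subseteq X$ with $10s \le |U| \le 64s$, and reveal the $D|U|$ edges leaving $U$ one at a time. Each hits an earlier endpoint with conditional probability at most $2^{-8}$. So the probability that at least $D|U|/4$ of them do so is at most
\[ 2^{D|U|} \cdot 2^{-8D|U|/4} \le 2^{-10sD}. \]
The number of sets $U$ is at most $(3m/(64s))^{64s} \le 2^{64sD/7} < 2^{10sD}$. Hence, for some choice of $L$, every such $U$ has fewer than $D|U|/4$ repeated hits. Then at least $D|U|/2$ nodes of $Y$ have exactly one neighbour in $U$.

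Now let $z$ and $z'$ be as in the statement. Let $Q$ be the set of nodes of $X$ that are faulty in $z$ or in $z'$, so that $|Q| < 4s$. Let $U$ consist of $Q$ and the nodes of $X$ on which $z$ and $z'$ differ. Then $10s \le |U| \le 64s$. The two states agree on all edges leaving $X \setminus U$, and they differ on all edges leaving $U \setminus Q$. So they differ on each node of $Y$ that has exactly one neighbour in $U$, unless this neighbour lies in $Q$. This gives
\[ d_Y(z,z') \ge D|U|/2 - D|Q| \ge Ds > 60s. \qedhere \]
\end{proof}

We call $L$ a \emph{layer} from $X$ to $Y$ of scale $s$ and degree $D$.

\subsection{The recursive construction}

Put $D_k = 256\lceil \log(k+2) \rceil$ and $w_k = 2^{k+14}D_k$. We define networks $N_k$ with $w_k$ inputs. The network $N_0$ consists of its $w_0$ inputs, each with edges to $30$ further nodes of its own.

To build $N_{k+1}$, take a set $I$ of $w_{k+1}$ new inputs, two disjoint copies $N'$ and $N''$ of $N_k$, and a set $J$ of $w_k$ new nodes. Add three layers of scale $2^k$ and degree $D_k$:
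\[
 I \longrightarrow I(N'), \qquad
 V(N') \longrightarrow I(N''), \qquad
 I \cup V(N') \cup V(N'') \longrightarrow J .
\]
The inputs of $N_{k+1}$ are the nodes in $I$.

We check that these layers exist. Since $2w_k \le w_{k+1}$, induction gives
\begin{equation}\label{eq:nodes}
 |V(N_k)| \le 31(k+1)w_k .
\end{equation}
So we may take $s = 2^k$ and $m = 31(k+2)w_{k+1}$ in Lemma~\ref{lem:layer}. Using $D_{k+1} \le 2^8(k+2)$, we get
\[ \frac{3m}{64s} = 93 \cdot 2^9 (k+2) D_{k+1} \le 2^{24}(k+2)^2 . \]
Thus $7\log(3m/(64s)) \le 168 + 14\log(k+2) \le D_k$, as required.

New edges enter $N'$ and $N''$ only at their inputs. Hence a state of $N_{k+1}$ restricts to states of $N'$ and $N''$. Its energy is at least the sum of the energies of these two restrictions.

The next lemma is the core of the argument. Its nested time intervals follow the pebbling proofs of \cite{PTC77,GT78}. Passing to the subsequence of low-energy states, at the price of longer steps, is modelled on the union theorem for asymptotic dimension \cite{BD01}.

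\begin{lemma}\label{lem:coarse}
Let $z_0, \dots, z_T$ be states of $N_k$, each of energy less than $2^k$. Suppose that $d_{V(N_k)}(z_{t-1},z_t) \le 30 \cdot 2^k$ for all $t \in [T]$. Then $d_{I(N_k)}(z_0,z_T) < 10 \cdot 2^k$.
\end{lemma}

\begin{proof}
For $k = 0$, no node is faulty. Two such states that differ on an input differ on at least $31$ nodes, so the inputs never change.

Assume the lemma for $k$, and put $s = 2^k$. Consider states $z_0, \dots, z_T$ of $N_{k+1}$ of energy less than $2s$, in which each step changes at most $60s$ nodes. Write $d_X(a,b)$ for $d_X(z_a,z_b)$. Suppose for a contradiction that $d_I(0,T) \ge 20s$.

\medskip\noindent\emph{Claim 1. Each step changes fewer than $10s$ nodes outside $J$.}

Otherwise it changes between $10s$ and $60s$ such nodes. By the third layer, it then changes more than $60s$ nodes of $J$, which is excluded.

\medskip\noindent\emph{Claim 2. Let $X \to Y$ be the first or the second layer. If $a < b$ and $d_X(a,b) \ge 10s$, then $d_Y(a,b') > 60s$ for some $b'$ with $a < b' \le b$.}

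Take the least $b' > a$ with $d_X(a,b') \ge 10s$. By Claim~1, we have $d_X(a,b') < 20s$. Now apply Lemma~\ref{lem:layer}.

\medskip\noindent\emph{Claim 3. Let $M$ be $N'$ or $N''$. If $a < b$ and $d_{I(M)}(a,b) > 60s$, then there are $a \le a' < b' \le b$ with $d_{V(M)}(a',b') \ge 10s$ such that $M$ has energy at least $s$ at all times in $[a',b']$.}

Call a time in $[a,b]$ \emph{low} if the restriction of the state to $M$ has energy less than $s$. Suppose that the claim fails. Then the two ends of every interval without low times are at $d_{V(M)}$-distance less than $10s$. In particular, a low time exists. Together with Claim~1, we obtain the following bounds on $d_{V(M)}$-distances.
\begin{itemize}
\item Consecutive low times are at distance less than $30s$. Between them lie at most one step, one interval without low times, and one further step.
\item The first low time is at distance less than $20s$ from $a$, and the last one is at distance less than $20s$ from $b$.
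\end{itemize}
By the first bound, the induction hypothesis applies to the restrictions to $M$ at the low times. So the first and the last low time are at $d_{I(M)}$-distance less than $10s$. The second bound now gives $d_{I(M)}(a,b) < 50s$, a contradiction. This proves Claim~3.

\medskip
Apply Claim~2 to the first layer and the interval $[0,T]$, and then Claim~3 to $N'$. This gives an interval $[a,b]$ with $d_{V(N')}(a,b) \ge 10s$, throughout which $N'$ has energy at least $s$. Within $[a,b]$, apply Claim~2 to the second layer, and then Claim~3 to $N''$. This gives a time in $[a,b]$ at which $N''$ also has energy at least $s$. The total energy at that time is at least $2s$, a contradiction.
\end{proof}

\subsection{Reducing the out-degree}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
We first bound the size of $N_k$. Each node sends edges in at most two of the three new layers, so
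\[ |E(N_{k+1})| \le 2|E(N_k)| + 2D_k|V(N_{k+1})| . \]
By \eqref{eq:nodes}, the ratio $|E(N_k)|/2^k$ increases by $O((k+2)\log^2(k+2))$ in this step. Hence $N_k$ has $O(2^k(k+2)^2\log^2(k+2))$ nodes and edges.

Next, order the edges leaving each node by the step of the construction in which they were added, earlier steps first. The \emph{rank} of an edge is its position in this order. Later steps do not change ranks, and an edge added when forming $N_{k+1}$ has rank at most $30 + 2\sum_{i \le k} D_i = O((k+2)^2)$. Let $R_k$ be the largest sum of ranks along a directed path in $N_k$. A directed path in $N_{k+1}$ consists of at most one path in $N'$, at most one path in $N''$, and at most three new edges. Hence $R_{k+1} \le 2R_k + O((k+2)^2)$. Since $\sum_k (k+2)^2 2^{-k}$ converges, we have $R_k = O(2^k)$.

Now add to $N_k$ two nodes $r$ and $r'$, the edge $e_0 = rr'$, and edges from $r'$ to $10 \cdot 2^k$ of the inputs, ranked arbitrarily. Replace each node $v$ of out-degree $D \ge 2$ by a directed path $v = v_1 \to \dots \to v_D$. All incoming edges of $v$ enter $v_1$, and its outgoing edge of rank $i$ leaves $v_i$. The result is a base graph $H$ with the required number of nodes. Its directed paths have at most $1 + 10 \cdot 2^k + R_k$ edges.

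A set $Z \subseteq E(H)$ induces a state of $N_k$. Each edge $e$ of $N_k$ receives the bit $Z(e)$, and each node $v$ receives the parity of $Z$ on the edges of $H$ that enter $v$. If none of the nodes replacing $v$ is faulty in $Z$, then $v$ is not faulty in this state. So the energy of the state is at most that of $Z$. Changing one edge of $Z$ changes the bit of at most one node.

The empty set induces the zero state, while $Z^*$ puts the bit $1$ on $10 \cdot 2^k$ inputs. By Lemma~\ref{lem:coarse}, every walk to $Z^*$ has energy at least $2^k$.
\end{proof}

\section{Separations of symmetric classes}

\subsection{Trees}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $C$ be the constant from Proposition~\ref{prop:barrier}, and put $c = 1/(128C)$. If $\kappa < 16C$, the second assertion is trivial, and the all-zero and all-one matrices satisfy the first.

Otherwise, let $k \ge 0$ be the largest integer with $2^k \le \kappa/(16C)$, and let $H$ be the base graph from Proposition~\ref{prop:barrier}. Since $k \le \log n$ and $n$ is large, we have $(k+2)\log(k+2) \le 2\log n \log\log n$. So $H$ has at most $n/4$ nodes, and the matrices $G_0$ and $G_1$ from Section~\ref{sec:cfi} are defined.

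The directed paths of $H$ have at most $h$ edges, and its out-degrees are at most $2$. Hence its unfolding is a subtree of $B_h$, and Lemma~\ref{lem:minor} gives the first assertion.

For the second, put $j = \lfloor 2^{k-2}/(\Delta+1) \rfloor$, where $\Delta = 0$ in the case of formulas. Then $\lfloor c\kappa/(\Delta+1) \rfloor \le j \le n/4$, and we may assume that $j \ge 1$. If the orbit size were less than $\binom{n}{j}$, Lemma~\ref{lem:walk} would bound the barrier of $H$ by $2(\Delta+1)j < 2^k$. This contradicts the choice of $H$.
\end{proof}

\subsection{Paths}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $H$ be the directed path with $\ell$ edges, rooted at its first node. Then $Z^* = E$, and $H$ is its own unfolding. By Lemmas~\ref{lem:invariant} and~\ref{lem:minor}, the set $E$ is a term of $\hom_{F,n}$. Put $k = \lceil \log \ell \rceil$, and suppose that a symmetric formula for $\hom_{F,n}$ has orbit size less than $\binom{n}{k}$. By Lemma~\ref{lem:support}, every gate $g$ satisfies $|T(g)| \le k-1$.

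Cut the path at the nodes of $T(g)$, and call the edge sets of the pieces \emph{$g$-segments}. An edge set whose faults all lie in $T(g)$ is a union of $g$-segments. We show by induction that, for every internal gate $g$ and every $g$-segment $S$ contained in a term of $g$,
\begin{equation}\label{eq:segment}
 |S| \le 2^{k-1-|T(g)|}.
\end{equation}

Whether $g$ is a sum or a product, there is a block $\mathcal{B}$ of $g$ such that some term $Z$ of $p_{\mathcal{B}}$ meets $S$. By (B2), we have $S \subseteq Z$.

If $\mathcal{B}$ consists of input gates, then by (B1) they all involve the same variable $y_e$, if any. So $|S| \le |Z| \le 1$, and \eqref{eq:segment} holds.

Otherwise, let $g' \in \mathcal{B}$. By \eqref{eq:monotone}, we have $|T(g')| = |T(g)| + j$ for some $j \ge 0$, and $S$ is a union of at most $j+1$ of the $g'$-segments. By (B1), all gates in $\mathcal{B}$ have the same segments. The set $Z$ is a sum of terms of these gates, and each such term is a union of $g'$-segments. So every $g'$-segment in $S$ is contained in a term of some gate in $\mathcal{B}$. By induction,
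\[ |S| \le (j+1)\, 2^{k-1-|T(g)|-j} \le 2^{k-1-|T(g)|}. \]

The output gate $g$ is internal and has $T(g) = \emptyset$, so $E$ is a single $g$-segment. Then \eqref{eq:segment} gives $\ell \le 2^{k-1}$, contrary to the choice of $k$.
\end{proof}

\subsection{Proofs of the main results}

We start with the circuits for trees and paths. Put $L_0(i) = R_0(j) = 1$, and
\[
 L_{t+1}(i) = \Bigl(\sum_{j} x_{ij} R_t(j)\Bigr)^2, \qquad
 R_{t+1}(j) = \Bigl(\sum_{i} x_{ij} L_t(i)\Bigr)^2 .
\]
Then $\hom_{B_h,n} = \sum_i L_h(i)$. Keeping only the gates that lead to the output, we obtain a symmetric circuit of size $O(hn^2)$ and depth $O(h)$. It is rigid, since every internal gate is determined by its children. Omitting the squares gives a symmetric skew circuit of size $O(hn^2)$ for the path with $h$ edges. Below, we repeatedly use that $\binom{n}{j} \ge (n/j)^j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
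The circuits of size $O(n^3)$ have just been constructed. Theorem~\ref{thm:paths} with $\ell = \lfloor n/4 \rfloor - 1$ gives $\form(\hom_{P_n,n}) \ge n^{(1-o(1))\log n}$. The matching upper bound follows from Fact~\ref{fact:upper} and $\td(P_n) = \lceil \log(n+1) \rceil$.

For the second assertion, apply Theorem~\ref{thm:trees} with $h = n$ and $\Delta = 0$. With $j = \lfloor cn/(\log n \log\log n)^2 \rfloor$, the orbit size is at least
\[ (n/j)^j \ge (\log n)^j = 2^{\Omega(n/(\log^2 n \,\log\log n))}. \qedhere \]
\end{proof}

For the remaining results, we record a consequence of Theorem~\ref{thm:trees}. Let $1 \le h \le n^{1-\varepsilon}$ with $n$ large, so that $\kappa = h$, and let $F$ have $B_h$ as a minor. Then every symmetric circuit of non-skew depth at most $\Delta$ for $\hom_{F,n}$ has orbit size at least
\begin{equation}\label{eq:power}
 \max\bigl\{ n^2,\ n^{\varepsilon \lfloor ch/(\Delta+1) \rfloor} \bigr\} = n^{\Omega(h/(\Delta+1))}.
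\end{equation}
The same holds for formulas with $\Delta = 0$.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The bounds for $B_h$ follow from \eqref{eq:power}, Fact~\ref{fact:upper}, and $\pw(B_h) < \td(B_h) = h+1$. The polynomial $\hom_{B_h,n}$ has degree $2^{h+1}-2$. So $h = \lfloor \log d \rfloor - 1$ gives a family in $\symVP$ of degree at most $d$ that requires orbit size $n^{\Omega(\log d)}$ in both models.

Conversely, let $(p_n) \in \symVP$ have degree at most $d$. By Fact~\ref{fact:char}, each $p_n$ is a linear combination of homomorphism polynomials for patterns of bounded treewidth. As $\hom_{F,n}$ is homogeneous of degree $|E(F)|$, we may discard all patterns with more than $d$ edges. Isolated vertices contribute only scalar factors and may be deleted. The remaining patterns have at most $2d$ vertices, and hence treedepth and pathwidth $O(\log d)$. Now apply Fact~\ref{fact:upper}.
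\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
The upper bounds $n^{O(\pw(F_n))}$ and $n^{O(\td(F_n))}$ follow from Fact~\ref{fact:upper}. If $\pw(F_n) = O(1)$, then the family lies in $\symVBP$, and Facts~\ref{fact:char} and~\ref{fact:upper} also give the bound $n^{O(\log n)}$ for formulas.

For the lower bounds, we may assume that $\pw(F_n)$, respectively $\td(F_n)$, exceeds a suitable constant, since otherwise the trivial bound $n^2$ suffices. In the first case, Fact~\ref{fact:minors} provides a minor $B_h$ with $h = \Theta(\pw(F_n))$ and $h \le n^{1-\varepsilon}$, and \eqref{eq:power} applies. In the second case, it provides a path with $2^{\Omega(\td(F_n))}$ edges. Shorten this path, if necessary, to $\lfloor n/4 \rfloor - 1$ edges, and apply Theorem~\ref{thm:paths}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:depth}]
The circuits were constructed above. The non-skew depth is at most the depth, so the first lower bound follows from \eqref{eq:power}. The second follows from Theorem~\ref{thm:trees} with $h = n$ and polylogarithmic $\Delta$.
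\end{proof}

\end{document}
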